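\documentclass[12pt]{article}
\begin{document}
\baselineskip 18pt
\begin{center}
{\Large No Spontaneous Leptogenesis in Equilibrium}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .75in
\begin{abstract}
\baselineskip 18pt

I show that $CPT$ cannot break spontaneously in a relativistic plasma
at zero chemical potential. The usual argument for the
out-of-equilibrium condition averages over thermodynamic phases, and
so allows each of them to carry a lepton or baryon asymmetry.
Reflection positivity across a spatial plane excludes this
non-perturbatively, for any Majorana masses and any $CP$ violation,
and bounds the fluctuations of the asymmetry. With two regularity
conditions it also excludes phases selected by an infinitesimal field
and the separation of matter from antimatter.

\end{abstract}

\newpage
\baselineskip 18pt

Baryogenesis is held to need baryon number violation, $C$ and $CP$
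violation, and a departure from equilibrium \cite{sak}. Sarkar
\cite{sarkar} proposed to do without the last of these. In his scenario
the neutrinos get $CP$-violating Majorana masses at the electroweak
transition, the equilibrium state itself becomes lepton asymmetric, and
sphalerons pass the asymmetry to the baryons. The standard objection is
that a charge density is odd under $CPT$ while $e^{-\beta H}$ is even,
so that the thermal trace vanishes \cite{trace}. This disposes of any
perturbative calculation about the Higgs background, which is $CPT$
invariant.\footnote{The asymmetry in equation (9) of \cite{sarkar} is
proportional to ${\rm Im}\sum_\alpha V^*_{\alpha 1}V_{\alpha 2}$, which
in any case vanishes for a unitary mixing matrix $V$.} Mechanisms that
do work in a thermal bath rely on a rolling field \cite{roll} or
postulate a $CPT$-violating background \cite{cptv}.

The objection does not touch an asymmetry that is truly spontaneous,
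since the same reasoning would forbid ferromagnets. If there were two
phases with lepton densities $+n$ and $-n$, the trace would vanish
although the universe sat in one of them. Omn\`es proposed such a
transition for baryons \cite{omnes}. It provably occurs in a
non-relativistic gas of two symmetric species that repel each other
\cite{ruelle}, so the symmetry between particles and antiparticles is
not enough to prevent it. Nor does the Vafa--Witten theorem \cite{vw}
apply. It needs a positive measure, which the electroweak theory lacks,
and Cohen has pointed out that even in QCD it misses Lorentz
non-invariant order parameters at finite temperature \cite{cohen}.

Here I close this gap with two results. The first is that the phases
making up the Gibbs state are separately $CPT$ invariant, and that the
fluctuation of a charge density over a region of size $R$ falls at
least as fast as $R^{-3/2}$, even at a critical point. The second is
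that every state with the equilibrium free energy has zero lepton and
baryon density, however it was selected. The question raised in
\cite{sarkar} is thus answered in the negative for all generations,
masses and couplings.

The tools are reflection positivity \cite{os}, the chessboard estimate
\cite{fils}, and quantization along a spatial axis, which is familiar
from the study of screening masses \cite{ay}. The closest earlier work
is on lattice antiferromagnets, where reflection positivity excludes
certain kinds of long range order \cite{tomb,zp}. Zhang and Paul
\cite{zp} also note the sign of the density correlator in a
relativistic theory. My first result carries this type of argument over
to thermal field theory. The second rests on a feature that a lattice
lacks, namely that the reflection planes can be arbitrarily close
together. To my knowledge neither conclusion has been drawn before.

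I allow any local, unitary and Lorentz invariant field theory. The case
of interest is the standard model extended by the see-saw or the Zee
mechanism \cite{mass}, which in the Higgs phase contains
\begin{equation}
{\cal L} = -\frac{1}{2}\sum_{ij} m_{ij}\,\overline{\nu_i^c}\,\nu_j
+ {\rm h.c.} \label{maj}
\end{equation}
with an arbitrary complex symmetric matrix $m$. The system is put in a
periodic cube of side $L$, with antiperiodic fermions, at temperature
$T=1/\beta$. Brackets $\langle\ \rangle$ denote the average in the Gibbs
state $e^{-\beta H}/Z$. There is no chemical potential, since one would
put in an asymmetry by hand. Observables are always bosonic and gauge
invariant.

Let $\theta$ be $CPT$ combined with a rotation through $\pi$ about the
$x_1$ axis and a translation, so that it acts on space-time as
\begin{equation}
(t,x_1,x_2,x_3)\ \to\ (-t,\,2c-x_1,\,x_2,\,x_3).
\end{equation}
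It is antiunitary and commutes with $H$. Under it a component of a
hermitian tensor field changes sign once for each index equal to 0 or
1. There are similar reflections for the other two axes, and the
product of the three through the origin acts on observables as $CPT$.
Every component of a $CPT$-odd tensor is therefore odd under at least
one of them. The density $j^0$ of any current, conserved or not, is odd
under all three.

The planes $x_1=c$ and $x_1=c+L/2$ cut the box into two halves. Let $F$
be a linear combination of products of operators
$O(\tau)=e^{\tau H}Oe^{-\tau H}$, with $0\le\tau\le\beta$ and all the
observables $O$ located in the same half. Let $\theta F$ be obtained by
replacing each $O$ with $\theta O\theta^{-1}$ and conjugating the
coefficients. The property of the theory on which everything rests is
\begin{equation}
\langle\,{\cal T}\,(\theta F)\,F\,\rangle\ \ge\ 0 , \label{rp}
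\end{equation}
where ${\cal T}$ orders in $\tau$.

This is the Euclidean form of unitarity and Lorentz invariance
\cite{os}. The thermal functional integral lives on a four-torus with
the fermions antiperiodic in all four directions, so $x_1$ may equally
well be taken as its time. The integral over one half, with $F$
inserted, then defines an operator $\hat F$ on the Hilbert space of the
remaining three-torus. The other half gives $\hat F^\dagger$, and the
left side of (\ref{rp}) is ${\rm Tr}\,\hat F^\dagger\hat F/Z$. The
integrand need not be real, so complex Yukawa couplings and Majorana
masses do no harm. A real chemical potential does spoil the argument,
because it makes the Hamiltonian for evolution in $x_1$ non-hermitian
\cite{mow}. Reflection positivity is a theorem for Wilson's lattice
gauge theory \cite{ose}. For the standard model, which has no rigorous
construction, I take (\ref{rp}) and its analogues for the other axes as
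part of what is meant by a unitary and Lorentz invariant theory.

Now let $J$ be a hermitian local field that is odd under $\theta$, such
as the lepton or baryon density. To have a well defined operator I
smear it,
\begin{equation}
A({\bf x})=\int dt\,d^3y\; f_r(t,{\bf y})\,J(t,{\bf x}+{\bf y}).
\label{smear}
\end{equation}
Here $f_r$ is smooth, non-negative, even in each coordinate, of unit
integral, and supported in $|t|+|{\bf y}|\le r$. By causality
$A({\bf x})$ is located, at $t=0$, in the ball of radius $r$ around
${\bf x}$. If ${\bf x}'$ is the mirror image of ${\bf x}$, then
\begin{equation}
\theta A({\bf x})\,\theta^{-1}=-A({\bf x}') . \label{odd}
\end{equation}
With translation invariance this gives $\langle A\rangle=0$, which is
the usual argument. Equation (\ref{rp}) says more. For any sum $P$ of
operators $A({\bf x})$ located in one half, and the corresponding sum
$P'$ over the mirror points,
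\begin{equation}
\langle P'P\rangle\ \le\ 0 . \label{neg}
\end{equation}
An excess of leptons in one region is never positively correlated with
an excess in its mirror image.

This sign can be checked for free neutrinos with the mass term
(\ref{maj}). A unitary rotation brings $m$ to real diagonal form and
leaves $j^0=\sum_i\nu_i^\dagger\nu_i$ unchanged. In infinite volume, at
equal times and separation $s>0$, the normal and anomalous contractions
of the two-component field $\nu_i$ are, up to phases,
$\sigma\cdot\nabla\Delta_i$ and $m_i\Delta_i\,\sigma_2$, where
\begin{equation}
\Delta_i(s)=T\sum_{k=-\infty}^{\infty}\frac{e^{-M_{ik}s}}{4\pi s},
\qquad M_{ik}^2=m_i^2+(2k+1)^2\pi^2T^2 .
\end{equation}
Wick's theorem then gives
\begin{equation}
\langle j^0({\bf x})j^0(0)\rangle
=-2\sum_i\left[\Delta_i'(s)^2-m_i^2\,\Delta_i(s)^2\right].
\end{equation}
The Majorana masses contribute with the sign that favours order. But
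$M_{ik}>m_i$ implies $-\Delta_i'>m_i\Delta_i$, so the total is negative
at every distance and temperature.

Returning to the interacting theory, suppose that $J$ is odd under all
three reflections. Take a cubic grid of $n^3$ points with spacing
$a>2r$ and $R=na\le L$, and let $S$ be the sum of $A$ over the grid.
Write $S=\sum_k P_k$, where $P_k$ is the sum over the $k$th layer
perpendicular to $x_1$. Two different layers are mirror images in the
plane midway between them. They lie at least $a/2$ from this plane and
from the opposite one, so (\ref{neg}) gives
$\langle P_kP_l\rangle\le0$ for $k\ne l$. Hence
\begin{equation}
\langle S^2\rangle\ \le\ \sum_k\langle P_k^2\rangle . \label{layer}
\end{equation}
The reflections in $x_2$ split each layer into rows in the same way,
and those in $x_3$ split each row into points. This leaves
$\langle S^2\rangle\le n^3\langle A^2\rangle$.

The mean $A_R$ of $A({\bf x})$ over a cube of side $R$ is the average
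of $S/n^3$ over shifts of the grid. The triangle inequality for the
norm $\langle X^2\rangle^{1/2}$ therefore gives
\begin{equation}
\langle A_R^2\rangle\ \le\ \left(\frac{a}{R}\right)^3
\langle A^2\rangle . \label{fluct}
\end{equation}
The right side contains only a local quantity. For a conserved charge
$Q$, the choice $R=L$ turns (\ref{fluct}) into
$\langle Q^2\rangle/L^3\le a^3\langle A^2\rangle$. Thus the
susceptibility at zero chemical potential stays finite at any critical
point where the local fluctuation does. The power of $R$ cannot be
improved, since it is attained whenever the susceptibility is non-zero.

The step (\ref{layer}) used only (\ref{odd}). It therefore holds for
the translates of any hermitian local observable $A$ that is odd under
a single reflection. Since
$\langle P_k^2\rangle\le n^4\langle A^2\rangle$, every such observable
obeys the weaker bound
\begin{equation}
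\langle A_R^2\rangle\ \le\ \frac{a}{R}\,\langle A^2\rangle .
\label{weak}
\end{equation}

Let $L\to\infty$ along a sequence for which the local correlation
functions converge. The limit is a mixture
$\int d\mu(\xi)\,\langle\ \rangle_\xi$ of phases, by which I mean
extremal translation invariant states. (A crystal is counted together
with its translates.) In each phase
$\langle A_R^2\rangle_\xi\ge\langle A_R\rangle_\xi^2=\langle
A\rangle_\xi^2$, so that
\begin{equation}
\int d\mu(\xi)\,\langle A\rangle_\xi^2\ \le\ \frac{a}{R}\,
\langle A^2\rangle
\end{equation}
for arbitrarily large $R$. The left side must vanish. Apply this to
$A=O-\theta O\theta^{-1}$, with $O$ running over a countable dense set
of bounded hermitian local observables, and do the same for the other
two axes. Outside a set of weight zero, every phase is then invariant
under all three reflections, and hence under their product. This is the
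first result: {\it the phases of the Gibbs state are separately $CPT$
invariant, and none has a mean lepton or baryon density.}

To see the size of what remains, note that at $T\simeq100$ GeV the
Hubble radius is about $10^{16}/T$. Take $a\simeq1/T$ and estimate
$\langle A^2\rangle\sim T^6$ on dimensional grounds. By (\ref{fluct})
the equilibrium fluctuation of the asymmetry in a Hubble volume is then
at most of order $10^{-24}\,T^3$. The observed asymmetry is about
$10^{-10}$ of the entropy density.

One possibility is still open. An asymmetric phase might have vanishing
weight in the periodic box and yet have the same free energy density as
the others. It could then be selected by an infinitesimal field, by
boundary conditions, or by the history of the universe. To cover this,
define for any density matrix $\rho$ its excess free energy density
\begin{equation}
\delta(\rho)=L^{-3}\left[{\rm Tr}\,\rho H+T\,{\rm Tr}\,\rho\ln\rho
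+T\ln Z\right]\ \ge\ 0 .
\end{equation}
I call any sequence $\rho_L$ with $\delta(\rho_L)\to0$ an equilibrium
state. It need not be homogeneous or satisfy (\ref{rp}). It may, for
instance, consist of large domains, whose walls cost nothing per unit
volume in the limit.

Let $A$ again be the smeared field (\ref{smear}), odd under the
reflections in $x_1$. Couple it to a real source $\phi({\bf x})$ and
put
\begin{equation}
W[\phi]=\frac{T}{L^3}\,\ln\left\{\frac{1}{Z}\,{\rm Tr}\,
\exp\left[-\beta\left(H-\int d^3x\,\phi A\right)\right]\right\}.
\end{equation}
With a bar denoting the mean over the box, the Gibbs variational
principle reads
\begin{equation}
W[\phi]\ \ge\ \overline{\phi\,\langle A\rangle_\rho}-\delta(\rho) ,
\label{var}
\end{equation}
with equality when $\rho$ is the Gibbs state in the presence of the
source. Taking $\rho=e^{-\beta H}/Z$ shows that $W\ge0$.

Cut the box by planes perpendicular to $x_1$ into an even number $N$ of
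slabs of width $\ell=L/N>4r$. Consider sources with $|\phi|\le h$ that
vanish outside the middle half of each slab, so that none of the
operators they multiply touches a plane. Choose one of the planes, and
label by $\pm$ the two halves into which it and the opposite plane
divide the box. By the Dyson expansion,
\begin{equation}
e^{\beta L^3W[\phi]}=\langle\,{\cal T}\,F_-F_+\rangle ,\qquad
F_\pm=\exp\int_0^\beta d\tau\int_\pm d^3x\;\phi({\bf x})\,
A({\bf x},\tau).
\end{equation}
The Schwarz inequality for the positive form (\ref{rp}) gives
$$
\langle{\cal T}F_-F_+\rangle^2\ \le\
\langle{\cal T}(\theta F_+)F_+\rangle\,
\langle{\cal T}F_-(\theta F_-)\rangle .
$$
Because of the sign in (\ref{odd}), this is
\begin{equation}
W[\phi]\ \le\ \frac{1}{2}\left(W[\phi_+]+W[\phi_-]\right),
\label{schwarz}
\end{equation}
where $\phi_\pm$ agrees with $\phi$ on the half $\pm$ and is continued
to the other half as an {\it odd} function.

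I now iterate (\ref{schwarz}) by the chessboard method \cite{fils}.
Form all the sources obtained by placing in each slab one of the $N$
slab profiles of $\phi$, or its mirror image with the sign reversed.
This finite set contains $\phi$ and is closed under the operation in
(\ref{schwarz}). If a member maximizes $W$ on the set, then by
(\ref{schwarz}) so do both sources made from it, for any choice of the
plane.

Call a group of consecutive slabs a run if each carries minus the
mirror image of the one before. A single slab is a run. If a maximizer
has a run of $q$ slabs, reflect it in the plane at the end of the run,
keeping the half that contains the last slab of the run. The new
maximizer has a run of $\min(2q,N)$ slabs. After finitely many steps
the run fills the box. So there is a source $\psi$, again with
$|\psi|\le h$, which is odd about every plane and satisfies
\begin{equation}
W[\phi]\ \le\ W[\psi] . \label{chess}
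\end{equation}

An alternating source couples only to gradients. For any smooth
function $u$, the integral of $\psi u$ over two adjacent slabs equals
the integral of $\psi({\bf x})[u({\bf x})-u({\bf x}')]$ over one of
them. The difference in brackets is bounded by the integral of
$|\partial_1u|$ along $x_1$ across the pair, and $\psi$ is supported on
a width $\ell/2$ of the slab. Summing over pairs,
\begin{equation}
\overline{\psi u}\ \le\ \frac{h\ell}{2}\;\overline{|\partial_1u|} .
\label{grad}
\end{equation}

Now let $\rho$ be any state. On average over the position of the
planes, the middle halves of the slabs carry half of
$\overline{|\langle A\rangle_\rho|}$. Choose a position at which they
carry at least half, and set
$\phi=h\,{\rm sgn}\langle A({\bf x})\rangle_\rho$ on them. Let $\sigma$
be the Gibbs state in the presence of the corresponding source $\psi$.
Equations (\ref{var}) and (\ref{chess}) give
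\begin{equation}
\frac{h}{2}\;\overline{|\langle A\rangle_\rho|}-\delta(\rho)\ \le\
W[\phi]\ \le\ W[\psi]=\overline{\psi\,\langle A\rangle_\sigma}
-\delta(\sigma) . \label{chain}
\end{equation}
Using (\ref{grad}) and $\delta(\sigma)\ge0$,
\begin{equation}
\overline{|\langle A\rangle_\rho|}\ \le\ \frac{2\,\delta(\rho)}{h}
+\ell\;\overline{|\partial_1\langle A\rangle_\sigma|} .
\label{master}
\end{equation}
This holds in or out of equilibrium. An asymmetry must either be paid
for in free energy, or be matched by a density wave of comparable
amplitude at every wavelength $2\ell>8r$.

To finish I need two regularity conditions. The first is stability, by
which a weak source leaves the pressure finite. For each $r$ there
should be constants $h_0$ and $C$, independent of $L$, with
$W[\phi]\le C$ whenever $|\phi|\le h_0$. This is implicit in any
definition of a broken symmetry through an infinitesimal field. The
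second is that the local operator $\partial_1J$ has bounded expectation
values in equilibrium. That is, at the given temperature there should
be a constant $K$ with
\begin{equation}
\limsup_{L\to\infty}\;\overline{|\partial_1\langle A\rangle_{\rho_L}|}
\ \le\ K \label{reg}
\end{equation}
for all $r$ and all equilibrium states. Neither condition refers to
$CPT$, and neither by itself forbids order. The second allows domains
and crystals, and excludes only equilibrium structure with unbounded
gradients.

Apply (\ref{var}) to the state $\sigma$ and the source $(h_0/h)\psi$,
with $h<h_0$. Together with $W[\psi]\ge0$ this gives
$$
\delta(\sigma)\ \le\ \overline{\psi\,\langle A\rangle_\sigma}\ \le\
\frac{h}{h_0}\,\left[\,C+\delta(\sigma)\,\right],
$$
and hence $\delta(\sigma)\le hC/(h_0-h)$. Given an equilibrium state
$\rho_L$, let $h\to0$ as $L\to\infty$, so slowly that
$\delta(\rho_L)/h\to0$. Take $N$ as large as allowed, so that
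$\ell\to4r$. The first term in (\ref{master}) then disappears. The
states $\sigma$ themselves form an equilibrium state, so (\ref{reg})
applies to the second term, and
\begin{equation}
\limsup_{L\to\infty}\;\overline{|\langle A\rangle_{\rho_L}|}\ \le\
4Kr . \label{final}
\end{equation}
The density $\langle J\rangle$ is the limit of $\langle A\rangle$ as
$r\to0$, taken after $L\to\infty$. This gives the second result: {\it
under the two regularity conditions, the lepton density, the baryon
density and every other $CPT$-odd local field have zero expectation
value in every equilibrium state, outside a vanishing fraction of the
volume.} If no equilibrium state is modulated, then $K=0$ and
(\ref{final}) vanishes already at finite $r$. In that case no
assumption about arbitrarily short distances is needed.

Since the absolute value in (\ref{final}) is taken before the spatial
mean, a patchwork of matter and antimatter is excluded along with a
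uniform asymmetry. The transition of \cite{omnes} therefore cannot
occur in a theory of this kind. Nor can the pressure have a cusp at
zero chemical potential. If it did, Gibbs states whose chemical
potential went slowly to zero would form an equilibrium state with
non-zero density.

Both results also cover the parity violating operators
${\rm tr}[({\bf D}\times{\bf E})\cdot{\bf E}]$ and
${\rm tr}[({\bf D}\times{\bf B})\cdot{\bf B}]$ whose condensation was
left open in \cite{cohen}. Written in terms of $D_\mu$ and
$F_{\mu\nu}$, each of their terms has an even number of time indices
and an odd number of indices along each spatial axis. They are thus odd
under all three reflections.

The first result assumes only (\ref{rp}) and the existence of the
thermodynamic limit. The second also assumes the two regularity
conditions, which I have not derived from the Lagrangian. Neither
concerns metastable states, or the mechanisms of \cite{roll,cptv}, in
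which the background is time dependent or the $CPT$ violation is an
input. They do show that such a background cannot be supplied by an
equilibrium condensate of a unitary relativistic field theory.

In summary, the out-of-equilibrium condition cannot be evaded by
spontaneous symmetry breaking. Unitarity along a spatial direction
makes charge densities anticorrelated at mirror points, so they cannot
order. Whatever Majorana masses and $CP$ violation appear when the
Higgs field condenses, the equilibrium plasma stays lepton symmetric
phase by phase, and the sphalerons have nothing to convert.

\end{document}
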